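# Counting geodesics in quadrangulations without trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier and Guitter enumerated planar quadrangulations with marked geodesics. They found that two points at a large distance $\ell$ are joined on average by $3\cdot2^\ell$ geodesics. We give a short, self-contained proof. Cutting a disk along its two extreme geodesics is an $LDL^{\mathsf T}$ factorization of a Hankel matrix, so the exact formula follows by Gaussian elimination. One renewal estimate then gives the asymptotics in both the local and the scaling regime.

## 1. Results

A *quadrangulation* is a map on the sphere whose faces all have degree 4. Generating functions have weight $g$ per face. Our maps carry two marked vertices $A,B$, and a *geodesic* is a shortest edge path from $A$ to $B$.

Let $G_\ell$ count quadrangulations with $d(A,B)=\ell$, each weighted by $1/|\mathrm{Aut}|$. Let $U^{(k)}_\ell$ count those which also carry a *confluent $k$-tuple*. As in [1], this consists of a first geodesic and $k-1$ more, weakly ordered from left to right once the sphere is cut open along the first. Write $U_\ell=U_\ell^{(1)}$. By convention, the one-edge map contributes $1$ to $U_1^{(k)}$ and nothing to $G_1$.

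A marked geodesic destroys all symmetries. So the mean number of confluent $k$-tuples, given $n$ faces and $d(A,B)=\ell$, is $[g^n]U_\ell^{(k)}/[g^n]G_\ell$.

Define power series $R,h,x$ in $g$ by
$$R=1+3h,\qquad h=gR^2,\qquad x+x^{-1}+1=h^{-1}.$$
Let $Z_\ell$ count *lenses* of length $\ell$, that is, quadrangulated disks bounded by two geodesics of length $\ell$ (see §2).

**Theorem 1.** We have
$$Z_\ell=R^\ell\,\frac{(1-x)(1-x^{\ell+3})}{(1-x^3)(1-x^{\ell+1})},\tag{1}$$
$$1-\sum_{\ell\ge1}U^{(k)}_\ell t^\ell=\Big(\sum_{\ell\ge0}Z_\ell^k\,t^\ell\Big)^{-1},\tag{2}$$
$$G_\ell=\log\frac{Z_\ell Z_{\ell-2}}{Z_{\ell-1}^2}\qquad(\ell\ge2).\tag{3}$$
The $k$-tuples whose geodesics share no vertex except $A$ and $B$ are counted by $(U_\ell)^k$.

For the asymptotics, put $N_n=12^n/(2\sqrt\pi\,n^{5/2})$ and
$$f(s)=\frac{w^3\cosh w}{\sinh^3w}\bigg|_{w^2=3s/2}=1-\frac3{20}s^2+\frac1{14}s^3+\cdots,$$
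$$J_k(r)=\frac{2}{i\sqrt\pi\,r^6}\int_{\mathbb R}f(-ir^2\xi)^k\,\xi e^{-\xi^2}d\xi .$$
The expansion of $f$ gives $J_k(0^+)=3k/28$.

**Theorem 2.** Fix $k\ge1$ and $c>0$, and write $r=\ell/n^{1/4}$. The following hold as $\ell\to\infty$, uniformly in $n\ge c\ell^4$.

**(a)** We have $[g^n]G_\ell\sim4N_n\ell^3J_1(r)$, and
$$\frac{[g^n]U^{(k)}_\ell}{[g^n]G_\ell}\sim k\,(3\cdot2^\ell)^k .$$

**(b)** Among quadrangulations with $n$ faces and a marked confluent pair of length $\ell$, the mean number of vertices common to the two geodesics is $\sim\ell/3$.

**(c)** We have $[g^n](U_\ell)^k=N_n\,(12\cdot2^\ell)^k\,\ell^{6-3k}\,\big(J_k(r)+o(1)\big)$.

Formulas (1), (2) and Theorem 2(a) are the main result of [1]. Parts (b) and (c) are its results on contacts and on "exceptional points". The function $9\mathcal F''$ of [1] is $12r^{-3}f(-ir^2\xi)$, so its scaling functions are $\rho=4r^3J_1$ and $\sigma=8J_2$. We do not treat the separate computations of area correlations in [1].

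### Previous proofs

The proof in [1] extends Schaeffer's bijection to "spine trees" and obtains $Z_\ell=R_1\cdots R_\ell$, where $R_j$ counts well-labelled trees. It imports the guessed solution of a nonlinear recursion for $R_j$ from [2], and the two-point function $G_\ell$ from [3]. It then treats two regimes separately. The regime $n\to\infty$, then $\ell\to\infty$, uses explicit singular expansions. The regime $\ell\sim rn^{1/4}$ uses a formal inversion of Laplace transforms.

Later work replaced trees by slices (see [4, 5]). It also computed $R_j$ constructively, by continued fractions and Hankel determinants [4] or by a further decomposition of slices [6]. The link between $R_j$ and orthogonal polynomials was recently revisited in [7]. All the routes to (1) that I know introduce the auxiliary series $R_j$, decompose lenses into $\ell$ pieces counted by them, and then compute them.

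### What is new

* One cut (Lemma 3) identifies the $Z_\ell$ with the pivots of a matrix that involves no distances. No trees, slices, continued fractions or series $R_j$ are needed. The identification also follows by combining [1] and [4], but I have not found the direct argument in the literature.
* The same kind of cut gives (3) directly from lenses.
* One estimate replaces the two asymptotic computations of [1]. It controls the errors and also covers every intermediate regime $1\ll\ell\ll n^{1/4}$.

The short proof of (2) is that of [1]. No enumerative result is assumed, and the citations below only give credit.

## 2. Cutting along geodesics

A *disk* is a planar map with an outer face and a marked corner in it, all other faces having degree 4. Its boundary need not be simple, and the outer face has no weight. Let $F_m$ count disks of perimeter $m$. Then $F_0=1$, and $F_m=0$ for odd $m$.

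In a disk of perimeter $m+m'$, mark a second corner $m$ steps clockwise from the first. Call the vertices at these two corners $A$ and $B$; they may coincide. The boundary splits into two walks from $A$ to $B$: a *left side* of length $m$ and a *right side* of length $m'$.

The disk is a *lens* if both sides are geodesics. A lens of positive length is *irreducible* if its sides share no vertex except $A$ and $B$. Splitting at the shared vertices writes every lens uniquely as a chain of irreducible ones.

We use two elementary facts, which also underlie slice decompositions.

**Gluing.** A geodesic cuts a disk into a left part and a right part, each keeping a copy of it. These copies are geodesics, since cutting creates no shortcut. Conversely, gluing two geodesic sides of length $\ell$, with $A$ matched to $A$, preserves $d(A,B)=\ell$. Indeed, the distances from $A$ before gluing agree along the seam. They therefore define a function on the glued map that changes by at most 1 along each edge.

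**Extreme geodesics.** Two geodesics $\gamma,\gamma'$ of a disk visit their common vertices at the same times. Between consecutive common vertices, they either coincide or one runs to the left of the other. Always taking the left one gives a geodesic $\gamma\wedge\gamma'$, whose left part is the intersection of the two left parts. Always taking the right one gives $\gamma\vee\gamma'$, whose left part is their union. In particular, there is a leftmost and a rightmost geodesic.

**Lemma 3.** There is a lower triangular matrix $L$ with unit diagonal such that
$$F_{m+m'}=\sum_{\ell\ge0}L_{m,\ell}\,Z_\ell\,L_{m',\ell}.$$

*Proof.* Let $L_{m,\ell}$ count disks whose left side has length $m$, and whose right side has length $\ell$ and is the only geodesic. Clearly $L_{m,\ell}=0$ for $\ell>m$. If $\ell=m$, the left side is a geodesic too. The two sides then coincide and the disk is a path, so $L_{m,m}=1$.

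Cut a disk with sides of lengths $m,m'$ and $d(A,B)=\ell$ along its leftmost and rightmost geodesics. The three pieces are a disk counted by $L_{m,\ell}$, a lens of length $\ell$, and the mirror image of a disk counted by $L_{m',\ell}$.

Conversely, glue any three such pieces. The seams are geodesics. The leftmost geodesic lies in the first piece, so it is the first seam. Likewise the rightmost geodesic is the second seam. ∎

**Proof of (2).** Cutting the sphere along a marked geodesic gives an irreducible lens, and gluing the sides reverses this. So $U_\ell^{(k)}$ counts irreducible lenses with $k-1$ weakly ordered geodesics.

Arbitrary lenses with $k-1$ weakly ordered geodesics are counted by $Z_\ell^k$, by cutting along these geodesics. They are chains of irreducible ones, which is (2).

Finally, $k$ geodesics on the sphere share only $A$ and $B$ exactly when the $k$ lenses between them are all irreducible. This gives $(U_\ell)^k$. ∎

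**Proof of (3).** The argument is analogous to Viennot's logarithmic lemma for heaps [8]. Call a lens with a marked inner face $\phi$ *tight* if its right side is the only geodesic having $\phi$ on its left. Let $\Theta_d$ count irreducible tight lenses of length $d$.

Given a lens with a marked face, cut along the leftmost geodesic having $\phi$ on its left. As in Lemma 3, this is a bijection onto pairs consisting of a tight lens and an arbitrary lens.

In a tight lens, every irreducible component not containing $\phi$ is a single edge, since otherwise a geodesic could follow its left side instead. So a tight lens is exactly an irreducible tight lens with a path, possibly empty, attached at each end. Hence
$$g\,\frac{dZ_\ell}{dg}=Z_\ell\sum_{d=1}^{\ell}(\ell+1-d)\,\Theta_d.\tag{4}$$

We claim that a quadrangulation with marked vertices $A\ne B$ and a marked face $\phi$ has exactly one geodesic whose cutting gives a tight lens.

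Pass to the universal cover of the sphere punctured at $A,B$, and put these two vertices back. This is a strip of infinitely many copies of a lens glued side by side. Its geodesics are the lifts of the geodesics of the sphere. Any finitely many of them lie in a finite lens, so $\wedge$ and $\vee$ are defined.

Fix a lift $\tilde\phi$ of $\phi$. For each geodesic $\gamma$ of the sphere, let $\gamma^-,\gamma^+$ be its consecutive lifts to the left and right of $\tilde\phi$. They bound the lens obtained by cutting along $\gamma$.

The meet of the finitely many $\gamma^+$ is the leftmost geodesic of the strip having $\tilde\phi$ on its left. It is therefore $\delta^+$ for some $\delta$, and the lens of $\delta$ is tight.

Now suppose the lens of $\gamma$ is tight. The geodesic $\delta^+\vee\gamma^-$ lies in that lens and has $\tilde\phi$ on its left, so it equals $\gamma^+$. Since $\gamma^+$ shares no edge with $\gamma^-$, we get $\gamma^+=\delta^+$. This proves the claim.

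An automorphism fixing $A,B,\phi$ must fix this geodesic, so it is trivial. Thus $\Theta_d=g\,dG_d/dg$. Integrating (4) gives
$$\log Z_\ell=\sum_{d=1}^\ell(\ell+1-d)\,G_d,$$
whose second difference is (3). ∎

## 3. Gaussian elimination

By Lemma 3, the $Z_\ell$ are the *pivots* of the matrix $(F_{m+m'})$, that is, the ratios of its consecutive leading principal minors. To prove (1) it remains to compute them.

Delete the boundary edge following the marked corner of a disk. This either disconnects the disk or opens an inner face, which gives Tutte's equation [9]
$$F_{m+2}=\sum_{p+q=m}F_pF_q+gF_{m+4}\qquad(m\ge0).$$
It determines the $F_m$, by induction on the number of faces and then on $m$. Its classical solution [10] is $F_m=R^{m/2}\mu_m$, where
$$\sum_{m\ge0}\mu_my^{-m-1}=W(\zeta):=\zeta-h\zeta^3,\qquad y=\zeta+\zeta^{-1},\quad\zeta=y^{-1}+\cdots .$$

Here is a proof. Since $R=1+3h$, we have $W(\zeta)+W(1/\zeta)=Ry-hy^3$. Therefore
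$$(Ry-hy^3)W(\zeta)-W(\zeta)^2=W(\zeta)W(1/\zeta).$$
The right side is a Laurent polynomial invariant under $\zeta\mapsto1/\zeta$, hence a polynomial in $y$. The vanishing of its coefficient of $y^{-m-2}$ is Tutte's equation for $R^{m/2}\mu_m$.

Let $\Lambda$ be the linear form with $\Lambda(\eta^m)=\mu_m$. The series $z_j:=Z_j/R^j$ are the pivots of the Gram matrix $(\Lambda(\eta^m\eta^{m'}))$. Pivots do not change when the powers $\eta^j$ are replaced by other monic polynomials of degree $j$. We take the Chebyshev polynomials $P_j$, which amounts to the row and column operations of [4]. They satisfy
$$\frac1{y-\eta}=\sum_{j\ge0}P_j(\eta)\zeta^{j+1},\qquad P_jP_{j'}=P_{|j-j'|}+P_{|j-j'|+2}+\dots+P_{j+j'}.$$

Applying $\Lambda$ to the first identity gives $\Lambda(P_0)=1$, $\Lambda(P_2)=-h$, and $\Lambda(P_j)=0$ otherwise. By the second, the matrix $(\Lambda(P_jP_{j'}))$ has diagonal $1,1-h,1-h,\dots$, entries $-h$ where $|j-j'|=2$, and zeros elsewhere. Gaussian elimination gives
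$$z_0=1,\qquad z_1=1-h,\qquad z_{j+2}=1-h-h^2/z_j.\tag{5}$$

Write $x=e^{-2a}$, so that $1-h=2h\cosh2a$ and $h=\sinh a/\sinh3a$. By the addition formula for $\sinh$, the solution of (5) is
$$z_j=h\,\frac{\sinh((j+3)a)}{\sinh((j+1)a)}=h\cosh2a+h\sinh2a\,\coth((j+1)a).\tag{6}$$
This is (1), and Theorem 1 is proved. ∎

## 4. The mean number of geodesics

Write $\Delta b_j=b_j-b_{j-1}$, where terms of negative index are zero. We shall see that
$$U_\ell\approx R^\ell\,\frac{\Delta^2z_\ell}{z_\ell^2},\qquad G_\ell\approx\frac{\Delta^2z_\ell}{z_\ell}.$$
The ratio is $R^\ell/z_\ell$. At the singularity $g=1/12$ we have $R=2$ and $z_\ell\to1/3$, which is the source of $3\cdot2^\ell$.

### 4.1 Estimates on $z_j$

Put $\epsilon=\sqrt{1-12g}$. Then
$$R=\frac2{1+\epsilon},\qquad h=\frac{1-\epsilon}{3(1+\epsilon)},\qquad\sinh^2a=\frac{3\epsilon}{2(1-\epsilon)}.$$
Estimates are for $\ell\to\infty$. They are uniform in $0\le j\le\ell$ and in
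$$\epsilon\in\Omega_\ell:=\{|\epsilon|\le\ell^{-2}\}\cup\{\epsilon\in i\mathbb R:|\epsilon|\le\ell^{-1}\}.$$
We write $s=\ell^2\epsilon$.

On $\Omega_\ell$ we may take $a=\sqrt{3\epsilon/2}\,(1+O(1/\ell))$. Thus $a\to0$ and $\ell a=\sqrt{3s/2}+o(1)$. For large $\ell$, the segment from $0$ to $(\ell+1)a$ lies in the region $\{|w|\le2\}\cup\{|\arg w|\le\pi/3\}$. In this region $\coth w=O(1+1/|w|)$, and its $\nu$-th derivative is $O(|w|^{-\nu-1})$ for $\nu\ge1$. Differentiating (6) with respect to $j$ therefore gives
$$z_j=O(1),\qquad\Delta^\nu z_j=O\big((j+1)^{-\nu-1}\big)\quad(\nu=1,2,3),\tag{7}$$
$$z_\ell=\tfrac13+o(1),\qquad\ell^3\Delta^2z_\ell=\tfrac43f(s)+o(1).\tag{8}$$

By (3) and (7), $G_\ell=\Delta^2\log z_\ell=\Delta^2z_\ell/z_\ell+O(\ell^{-4})$. Hence
$$\ell^3G_\ell=4f(s)+o(1).\tag{9}$$

### 4.2 The renewal estimate

Identify a sequence $(b_j)_{0\le j\le\ell}$, which may depend on $\ell$ and $\epsilon$, with the series $b=\sum b_jt^j$ modulo $t^{\ell+1}$. Then $\Delta b=(1-t)b$. Put $\bar b=\sum_{j\le\ell}b_j$. Call $b$ *tame* if
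$$b_j=O\big((j+1)^{-2}\big)\quad\text{and}\quad b_{\ell-m}=b_\ell+o(\ell^{-2})\ \text{ for each fixed }m.$$
The next lemma is a uniform version of the "one big jump" principle [11].

**Lemma 4.** (i) If $b,b'$ are tame, so is the product series $bb'$, and
$$\overline{bb'}=\bar b\,\bar b'+o(1),\qquad(bb')_\ell=\bar b\,b'_\ell+\bar b'\,b_\ell+o(\ell^{-2}).$$
(ii) If $p$ is tame, $p_0=1$, and $\sum_{j\ge1}|p_j|\le\theta$ for a constant $\theta<1$, then $q=1/p$ is tame, and
$$\bar q=1/\bar p+o(1),\qquad q_\ell=-p_\ell/\bar p^{\,2}+o(\ell^{-2}).$$

*Proof.* (i) Split the convolution as
$$(bb')_j=\sum_{m\le j/2}b_mb'_{j-m}+\sum_{m<j/2}b'_mb_{j-m}.$$
This is $O((j+1)^{-2})$. When $\ell-j$ is fixed, dominated convergence shows that it equals $\bar b\,b'_\ell+\bar b'\,b_\ell+o(\ell^{-2})$. Every term of $\bar b\,\bar b'-\overline{bb'}$ has an index above $\ell/2$, so this difference is $O(1/\ell)$.

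(ii) Write $q=\sum_{m\ge0}d^m$ with $d=1-p$. In each term of $(d^m)_j$, one of the $m$ indices is at least $j/m$. So $(d^m)_j=O(m^3\theta^{m-1}j^{-2})$, uniformly in $m,j\ge1$. This bound is summable in $m$, so we may apply (i) to each power and add the results. ∎

Let $Y=\sum_jz_j^kt^j$ and $p=\Delta Y$. By the Leibniz rule, $Y$ satisfies the bounds (7), so $p$ is tame. Also $\bar p=z_\ell^k\to3^{-k}$.

For fixed $j$, (6) gives $z_j\to\frac{j+3}{3(j+1)}$, and these limits decrease from $1$ to $1/3$. By dominated convergence, $\sum_{j\ge1}|p_j|\to1-3^{-k}<1$.

Let $V$ be any series such that $\Delta^2V$ is tame. We have $V/Y^2=(\Delta^2V)/p^2$ and $\overline{\Delta^2V}=\Delta V_\ell$. So Lemma 4 gives
$$[t^\ell]\frac V{Y^2}=3^{2k}\,\Delta^2V_\ell-2\cdot3^{3k}\,\Delta V_\ell\,\Delta Y_\ell+o(\ell^{-2}).\tag{10}$$

Take $V_j=jY_j$. Replacing $t$ by $t/R^k$ in (2) and differentiating in $t$ shows that the left side of (10) is $\ell R^{-k\ell}U_\ell^{(k)}$. The sequence
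$$\Delta^2V_j=j\Delta^2Y_j+2\Delta Y_{j-1}$$
is tame by (7), and $\Delta V_\ell=3^{-k}+o(1)$. The terms in $\Delta Y$ cancel in (10), leaving
$$R^{-k\ell}U^{(k)}_\ell=3^{2k}\Delta^2Y_\ell+o(\ell^{-3})=k\,3^{k+1}\Delta^2z_\ell+o(\ell^{-3}).$$

On $\Omega_\ell$, the factor $(R/2)^{k\ell}=1+O(|s|/\ell)$ is bounded, and so is $sf(s)$. By (8),
$$\ell^3\,2^{-k\ell}\,U_\ell^{(k)}=k3^k\cdot4f(s)+o(1).\tag{11}$$

### 4.3 Extracting coefficients

It remains to pass from (9) and (11) to coefficients. We use the usual contour of singularity analysis [12]. The series $G_\ell$ and $U_\ell^{(k)}$ have two properties.

**(P1)** *They are analytic for $\operatorname{Re}\epsilon\ge0$, and bounded there by $C^\ell$ for a constant $C$. For large $\ell$ they are also analytic for $|\epsilon|\le\ell^{-2}$.*

Indeed, in the half-plane we have $|R|\le2$ and $|h|\le1/3$. Then (5) gives $|1-z_j|\le2/3$ by induction, and we apply (2) and (3). On the small disc, use (7) and (8).

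**(P2)** *Their expansions at $\epsilon=0$ have no linear term.*

It suffices to check this for each $Z_j$. By (6) and $a^2=3\epsilon/2+O(\epsilon^2)$, the coefficient of $\epsilon$ in $\log Z_j$ is
$$-j-2+\tfrac14\big((j+3)^2-(j+1)^2\big)=0.$$

**Lemma 5.** Suppose $X_\ell$ satisfies (P1) and (P2), and $X_\ell=f(s)^m+o(1)$ on $\Omega_\ell$ for a fixed $m\ge1$. Then, uniformly in $n\ge c\ell^4$,
$$[g^n]X_\ell=N_n\ell^6\big(J_m(r)+o(1)\big).$$

*Proof.* The half-plane $\operatorname{Re}\epsilon>0$ corresponds to the $g$-plane slit along $[1/12,\infty)$. Pushing Cauchy's contour onto the slit gives
$$[g^n]X_\ell=\frac{12^n}{\pi i}\int_{\mathbb R}X_\ell\big|_{\epsilon=-i\tau}\,\frac{\tau\,d\tau}{(1+\tau^2)^{n+1}}.\tag{12}$$
The range $|\tau|>1/\ell$ contributes at most $C^\ell(1+\ell^{-2})^{-n}$ to the integral. This decays faster than any power of $n$, because $\ell=O(n^{1/4})$.

In the remaining range, only the odd part of $X_\ell$ in $\epsilon$ contributes. By (P2), the odd part of $X_\ell-f(s)^m$ vanishes to order three at $s=0$. It is therefore $o(1)\,|s|^3$ on $\Omega_\ell$: use the maximum principle for $|s|\le1$, and the hypothesis for $|s|>1$. Similarly, the odd part of $f^m$ is $O(|s|^3)$.

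Substitute $\tau=\xi/\sqrt n$, so that $s=-ir^2\xi$. The kernel $(1+\xi^2/n)^{-n-1}\mathbf 1_{|\xi|\le\sqrt n/\ell}$ tends to $e^{-\xi^2}$ in $L^1(\xi^4d\xi)$, by dominated convergence. So (12) equals
$$\frac{12^n}{\pi in}\left(\int_{\mathbb R}f(-ir^2\xi)^m\,\xi e^{-\xi^2}d\xi+o(r^6)\right),$$
which is the claim. ∎

**Proof of Theorem 2(a).** Apply Lemma 5 with $m=1$ to (9) and (11). To take the ratio, we need $J_1$ to be bounded below when $r$ is bounded.

With $w^2=3s/2$, Euler's product gives
$$\Big(\frac w{\sinh w}\Big)^2=\prod_{j\ge1}\Big(1+\frac{3s}{2\pi^2j^2}\Big)^{-2}=\mathbb E\,e^{-sT}\qquad(\operatorname{Re}s\ge0).$$
Here $T>0$ is a sum of independent exponential variables, with $\mathbb ET=1/2$ (compare [13]). Applying $1-s\,d/ds$ gives $f(s)=\mathbb E[(1+sT)e^{-sT}]$. The integral defining $J_1$ is now Gaussian, and
$$J_1(r)=\tfrac12\,\mathbb E\big[T^3e^{-r^4T^2/4}\big].$$
This is positive and decreasing in $r$. ∎

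For fixed $\ell$, the same substitution in (12) gives $[g^n]X_\ell/N_n\to\frac32[\epsilon^3]X_\ell$. Thus the limits as $n\to\infty$ exist, and the uniform statement includes the iterated limit of [1].

## 5. Contacts and exceptional points

**Proof of Theorem 2(c).** By (11) for a single geodesic,
$$\Big(\frac{\ell^3\,U_\ell}{12\cdot2^\ell}\Big)^k=f(s)^k+o(1).$$
Apply Lemma 5 with $m=k$. ∎

**Proof of Theorem 2(b).** Let $K_\ell$ count confluent pairs, each weighted by its number of common vertices.

To two lenses of equal length, assign their total number of irreducible components. This statistic is additive under concatenation. If the two lenses come from cutting the sphere along a confluent pair, it is the number of common vertices of the pair. Indeed, each common vertex other than $A,B$ pinches exactly one of the two lenses.

Put $z(t)=\sum_jz_jt^j$ and $M=z(t)^2-z(t)$. Then $R^jM_j$ counts lenses of length $j$ with a marked component. Take $k=2$ and $V_j=2z_jM_j$, so that $R^{2j}V_j$ counts pairs of lenses weighted by the statistic. By additivity, the chain decomposition behind (2) gives
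$$V=Y^2\sum_{j\ge1}R^{-2j}K_jt^j.$$
In particular, $K_\ell$ satisfies (P1) and (P2).

By Lemma 4(i), the series $\Delta^2M=(\Delta z)^2-\Delta^2z$ is tame, and
$$\Delta^2M_\ell=\tfrac23\Delta z_\ell+o(\ell^{-2}),\qquad\Delta M_\ell=\tfrac19+o(1).$$
Summing gives $M_j=O(j+1)$ and $M_\ell=\ell\,\Delta M_\ell+O(\log\ell)=\ell/9+o(\ell)$.

The Leibniz rule reads
$$\Delta^2V_j=2\big(z_j\,\Delta^2M_j+2\Delta z_j\,\Delta M_{j-1}+M_{j-2}\,\Delta^2z_j\big).$$
So $\Delta^2V$ is tame, and
$$\Delta^2V_\ell=\tfrac89\Delta z_\ell+\tfrac29\,\ell\,\Delta^2z_\ell+o(\ell^{-2}).$$
Also $\Delta V_\ell=\frac2{27}+o(1)$ and $\Delta Y_\ell=\frac23\Delta z_\ell+o(\ell^{-2})$. The terms in $\Delta z_\ell$ cancel in (10), leaving
$$R^{-2\ell}K_\ell=18\,\ell\,\Delta^2z_\ell+o(\ell^{-2}).$$

As in (11), this gives $\ell^24^{-\ell}K_\ell=24f(s)+o(1)$, whereas $\ell^34^{-\ell}U_\ell^{(2)}=72f(s)+o(1)$. Lemma 5 and the positivity of $J_1$ give
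$$[g^n]K_\ell\big/[g^n]U_\ell^{(2)}\sim\ell/3.\qquad∎$$

## References

1. J. Bouttier, E. Guitter, *Statistics of geodesics in large quadrangulations*, J. Phys. A 41 (2008) 145001; arXiv:0712.2160.
2. J. Bouttier, P. Di Francesco, E. Guitter, *Geodesic distance in planar graphs*, Nucl. Phys. B 663 (2003) 535–567.
3. J. Bouttier, P. Di Francesco, E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. 11 (2004) R69.
4. J. Bouttier, E. Guitter, *Planar maps and continued fractions*, Comm. Math. Phys. 309 (2012) 623–662; arXiv:1007.0419.
5. J. Bouttier, *Planar maps and random partitions*, arXiv:1912.06855.
6. E. Guitter, *The distance-dependent two-point function of quadrangulations: a new derivation by direct recursion*, Ann. Inst. Henri Poincaré D 4 (2017) 213–244.
7. L.-C. Qu, *A geodesic distance interpretation of Lanczos coefficients*, arXiv:2608.16982.
8. G. X. Viennot, *Heaps of pieces, I*, Lecture Notes in Math. 1234 (1986) 321–350.
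9. W. T. Tutte, *On the enumeration of planar maps*, Bull. Amer. Math. Soc. 74 (1968) 64–74.
10. E. Brézin, C. Itzykson, G. Parisi, J.-B. Zuber, *Planar diagrams*, Comm. Math. Phys. 59 (1978) 35–51.
11. J. Chover, P. Ney, S. Wainger, *Functions of probability measures*, J. Analyse Math. 26 (1973) 255–302.
12. P. Flajolet, A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990) 216–240.
13. P. Biane, J. Pitman, M. Yor, *Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions*, Bull. Amer. Math. Soc. 38 (2001) 435–465.
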